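\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Glauber-Exclusion dynamics: a short proof]
      {Glauber-Exclusion dynamics: a short proof of rapid mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{82C22, 60J27, 82C20}
\keywords{Glauber-Exclusion process, mixing time, monotone coupling, exchangeability}

\begin{abstract}
We give a short proof of the theorem of Tanaka and Tsunoda that an attractive
Glauber-Exclusion process on the cycle of length $N$ mixes in time $O(\log N)$ when the
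potential of its reaction term is strictly convex. The proof yields their constant in front of
$\log N$, and the only random walk estimate it needs is the expected duration of the
gambler's ruin.
\end{abstract}

\maketitle

\section{Introduction}

In the Glauber-Exclusion dynamics of De Masi, Ferrari and Lebowitz \cite{DFL85, DFL86},
spins on a lattice flip at rates determined by their surroundings, and adjacent spins are
exchanged at a much higher rate. On the macroscopic scale the magnetization solves a
reaction-diffusion equation. Tanaka and Tsunoda \cite{TT22} proved that if the flips are
attractive and the reaction term has a strictly convex potential, then the process on a cycle
reaches equilibrium in logarithmic time. The aim of this note is to derive their theorem from
an elementary coupling of two tuples of sites which differ by one transposition.

Let $\Z_N:=\Z/N\Z$ and $\Omega_N:=\{-1,1\}^{\Z_N}$. Fix an integer $K\ge 0$, put $k:=2K+1$,
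and fix a function $\bar c:\{-1,1\}^k\to(0,\infty)$; none of these depends on $N$. The
\emph{jump rate} is
\[
c(x,\eta):=\bar c\bigl(\eta(x-K),\dots,\eta(x+K)\bigr)
\quad\text{for $x\in\Z_N$ and $\eta\in\Omega_N$}.
\]
Write $\eta^x$ for $\eta$ with the spin at $x$ reversed, and $\eta^{x,x+1}$ for $\eta$ with the
spins at $x$ and $x+1$ exchanged. The \emph{Glauber-Exclusion process} $\{\eta_t\}_{t\ge0}$ has
the generator $L_N:=L_G+N^2L_E$, where
\[
L_Gg(\eta):=\sum_{x\in\Z_N}c(x,\eta)\bigl(g(\eta^x)-g(\eta)\bigr),
\qquad
L_Eg(\eta):=\frac12\sum_{x\in\Z_N}\bigl(g(\eta^{x,x+1})-g(\eta)\bigr).
\]
It is called \emph{attractive} if its jump rate is (see Section~\ref{Sec:monotone}). Being
irreducible, it has a unique stationary distribution $\pi_N$. For $t\ge0$ and $0<\delta<1$, let
\[
d_N(t):=\max_{\eta\in\Omega_N}\|\Prob_\eta(\eta_t\in\cdot\,)-\pi_N\|_{\TV},
\qquad
t^N_\mix(\delta):=\inf\{t\ge0 : d_N(t)\le\delta\},
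\]
where $\|\mu-\nu\|_{\TV}:=\max_{B\subset\Omega_N}|\mu(B)-\nu(B)|$. The \emph{reaction function}
is the polynomial
\[
R(\rho):=\E_{\nu_\rho}[-2\eta(0)c(0,\eta)]\quad\text{for $\rho\in[-1,1]$},
\]
where under $\nu_\rho$ the spins are independent with mean $\rho$. A \emph{potential} is a
function $V$ with $V'=-R$.

\begin{theorem}\label{Thm:mixing}
Suppose that the process is attractive and that
$\kappa:=\min_{\rho\in[-1,1]}V''(\rho)>0$. Then there are constants $C$ and $N_0$, depending
only on $\bar c$, such that
\begin{equation}\label{Eq:main}
d_N(t)\le N\exp\Bigl(-\Bigl(\kappa-\frac{C}{\sqrt N}\Bigr)t\Bigr)
\quad\text{for all $N\ge N_0$ and $t\ge0$}.
\end{equation}
In particular, for each $0<\delta<1$ and all large enough $N$,
\begin{equation}\label{Eq:tmix}
t^N_\mix(\delta)\le\frac1\kappa\log\frac N\delta+1 .
\end{equation}
\end{theorem}

The bound \eqref{Eq:tmix} is the main theorem of \cite{TT22}, with the additive constant equal
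to $1$; as in that paper, how large $N$ has to be depends on $\delta$. For example, the original
rate of \cite{DFL85, DFL86},
\[
c(x,\eta)=1-\gamma\eta(x)\bigl(\eta(x-1)+\eta(x+1)\bigr)+\gamma^2\eta(x-1)\eta(x+1),
\qquad 0\le\gamma<1,
\]
is attractive and has $R(\rho)=-2(1-2\gamma)\rho-2\gamma^2\rho^3$. The theorem applies to it for
every $\gamma<1/2$, with $\kappa=2(1-2\gamma)$.

Let us describe the earlier work. The hydrodynamic equation
$\partial_t\rho=\frac12\partial_x^2\rho+R(\rho)$ was derived in \cite{DFL86, KOV89}; see also
\cite{DP91}. The function $R$ appears in it because fast exchanges make nearby spins almost
independent. The proof in \cite{TT22} rests on a quantitative form of this independence, a
replacement lemma, which is obtained by coupling exclusion particles with independent random
walks in two stages and estimating their occupation times and separation. Tsunoda \cite{Tsu21}
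showed that mixing is exponentially slow if $V$ has two or more local minima. Tran \cite{Tra23}
assumed only attractiveness and that $R$ has a unique zero $\rho_*$, with $R'(\rho_*)<0$. He
proved logarithmic mixing in every dimension and cutoff in dimensions one and two; on the cycle
the cutoff time is $\log N/(2|R'(\rho_*)|)$. This is sharper than \eqref{Eq:tmix}, and its proof
combines a dual process, information percolation, anti-concentration of random walks and a
coupling of excursions.

Our proof does not show that nearby spins are almost independent. Since the hypothesis bounds
$R'$ at \emph{every} density, it is enough that they are almost \emph{exchangeable}. As in
\cite{TT22}, we follow the gap $m(t)$ between the mean spins of the processes started from the
two extremal configurations. Its derivative involves the flip rate evaluated at $k$ consecutive
sites. We evaluate that rate at an arbitrary $k$-tuple of sites and divide the resulting gap by
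$m(t)$. The quotient solves a discrete heat equation with a bounded source, so it changes by
$O(r/N)$ when two sites at distance $r$ are transposed. The $k$ consecutive sites can therefore
be traded for $k$ independent uniform sites in a block of length $\sqrt N$. For those the
average of the rate term is exactly $R$ at the density of the block, and convexity applies.

Several ingredients are borrowed. The reduction to $m(t)$, and the treatment of $L_G$ as a
perturbation of the exchanges with errors proportional to $m(t)$, come from \cite{TT22}.
Evolving correlation functions by the dual stirring process goes back to \cite{DFL86, DP91}. The
coupling in Section~\ref{Sec:transposition} is the classical one for adjacent transpositions
(\cite{Ald83}, \cite[Chapter 16]{LP17}). Comparing sampling with and without replacement is the
idea behind the finite de Finetti theorem of Diaconis and Freedman \cite{DF80}. The contribution
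here is their combination through Lemma~\ref{Lem:transposition}, which makes any comparison with
independent random walks unnecessary.

\begin{remark}
The theorem of \cite{TT22} is stated on the cycle, and its authors point out that their method
also works in higher dimensions. Our coupling uses the one-dimensional geometry, and we make no
claim for other lattices. Nor do we recover the cutoff of \cite{Tra23}.
\end{remark}

In Section~\ref{Sec:main} we prove Theorem~\ref{Thm:mixing} assuming
Lemma~\ref{Lem:transposition}, and in Section~\ref{Sec:transposition} we prove that lemma.

\smallskip
\noindent{\bf Notation}:
Constants $C, C'$ depend only on $\bar c$ and may differ between occurrences. We write
$\|g\|_\infty:=\max|g|$, and $|A|$ for the number of elements of a set $A$. From now on
$\ell:=\lceil\sqrt N\rceil$, and $N$ is so large that $N\ge k+\ell$; in particular $N\ge3$.

\section{Proof of Theorem \ref{Thm:mixing}}\label{Sec:main}

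\subsection{Monotone coupling}\label{Sec:monotone}

Order $\Omega_N$ coordinatewise, and let $\1$ and $-\1$ be its largest and smallest elements.
The jump rate is \emph{attractive} if, whenever $\eta\ge\zeta$,
\[
c(x,\eta)\le c(x,\zeta)\ \text{ if $\eta(x)=\zeta(x)=1$},
\qquad
c(x,\eta)\ge c(x,\zeta)\ \text{ if $\eta(x)=\zeta(x)=-1$}.
\]
Two copies of the process started from $\eta\ge\zeta$ can then be kept in order by the standard
coupling \cite[Chapter III]{Lig85}. They make the same exchanges. At a site where they disagree,
they flip independently. At a site where they agree, they flip together at the smaller of their
two rates, and the copy with the larger rate flips alone at the difference of the rates. By
attractiveness, such a lone flip raises the upper copy or lowers the lower one. Consequently the
semigroup $P_t:=e^{tL_N}$ maps increasing functions to increasing functions.

For $g:\Omega_N\to\R$, we define
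\[
D_tg:=P_tg(\1)-P_tg(-\1),
\qquad
m(t):=D_t\sigma_x,\quad\text{where $\sigma_x(\eta):=\eta(x)$}.
\]
By translation invariance $m(t)$ does not depend on $x$. The functional $D_t$ is linear, it is
nonnegative on increasing functions, and $\frac{d}{dt}D_tg=D_tL_Ng$.

\begin{lemma}\label{Lem:local}
If $g$ depends only on the spins in $A\subset\Z_N$, then for all $\eta,\zeta\in\Omega_N$ and
$t\ge0$,
\[
|P_tg(\eta)-P_tg(\zeta)|\le|A|\,\|g\|_\infty\,m(t).
\]
In particular, $|D_tg|\le|A|\,\|g\|_\infty\,m(t)$.
\end{lemma}

\begin{proof}
Let $h:=\|g\|_\infty\sum_{x\in A}\sigma_x$. Raising a spin in $A$ increases $h$ by
$2\|g\|_\infty$, so $h+g$ and $h-g$ are increasing. Hence $P_t(h\pm g)$ is increasing, and any
two of its values differ by at most $D_t(h\pm g)$. Since $2g=(h+g)-(h-g)$, we get
\[
2|P_tg(\eta)-P_tg(\zeta)|\le D_t(h+g)+D_t(h-g)=2D_th=2|A|\,\|g\|_\infty\,m(t).\qedhere
\]
\end{proof}

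\begin{lemma}\label{Lem:decay}
Under the assumptions of Theorem~\ref{Thm:mixing}, there is a constant $C$ such that
$m(t)\le2\exp\bigl(-(\kappa-C/\sqrt N)t\bigr)$ for all $t\ge0$.
\end{lemma}

The proof is given in Section~\ref{Sec:upper}.

\begin{proof}[Proof of Theorem \ref{Thm:mixing}]
For $B\subset\Omega_N$, apply Lemma~\ref{Lem:local} with $A=\Z_N$ to the function equal to $1/2$
on $B$ and to $-1/2$ elsewhere. This gives
\[
|\Prob_\eta(\eta_t\in B)-\Prob_\zeta(\eta_t\in B)|\le\frac N2\,m(t).
\]
Averaging $\zeta$ over $\pi_N$ yields $d_N(t)\le Nm(t)/2$, so \eqref{Eq:main} follows from
Lemma~\ref{Lem:decay}. Once $C/\sqrt N\le\kappa/2$, we deduce that
\[
t^N_\mix(\delta)\le\frac{\log(N/\delta)}{\kappa-C/\sqrt N}
\le\frac1\kappa\log\frac N\delta+\frac{2C}{\kappa^2\sqrt N}\log\frac N\delta .
\]
For fixed $\delta$ the last term tends to $0$ as $N\to\infty$, which proves \eqref{Eq:tmix}.
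\end{proof}

\subsection{The upper bound}\label{Sec:upper}

Let $F(s_1,\dots,s_k):=-2s_{K+1}\,\bar c(s_1,\dots,s_k)$, so that $R(\rho)$ is the expectation
of $F$ at $k$ independent spins of mean $\rho$. For any tuple $y=(y_1,\dots,y_k)\in(\Z_N)^k$,
repetitions allowed, we define
\[
F_y(\eta):=F\bigl(\eta(y_1),\dots,\eta(y_k)\bigr).
\]
With $z:=(-K,\dots,K)$, we have
\[
L_N\sigma_0=F_z+\frac{N^2}2(\sigma_1+\sigma_{-1}-2\sigma_0).
\]
The second term is annihilated by $D_t$, and so $m'(t)=D_tF_z$. Put $M:=k\|F\|_\infty$.
Lemma~\ref{Lem:local} gives $|D_tF_y|\le Mm(t)$ for every $y$. In particular $m'\ge-Mm$, and
since $m(0)=2$, it follows that $m(t)>0$ for all $t$. We may thus define
$u_t(y):=D_tF_y/m(t)$, which satisfies
\begin{equation}\label{Eq:u}
|u_t(y)|\le M
\qquad\text{and}\qquad
\frac{m'(t)}{m(t)}=u_t(z).
\end{equation}
A permutation $\theta$ of $\Z_N$ acts on tuples by
$\theta y:=(\theta(y_1),\dots,\theta(y_k))$.

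\begin{lemma}[Transposition lemma]\label{Lem:transposition}
There is a constant $C$ with the following property. If $\theta$ is the transposition of two
sites $a$ and $a+r$, where $1\le r\le N-1$, then
\[
|u_t(y)-u_t(\theta y)|\le\frac{Cr}{N}
\quad\text{for all $y\in(\Z_N)^k$ and $t\ge0$}.
\]
\end{lemma}

We postpone its proof to Section~\ref{Sec:transposition} and first deduce
Lemma~\ref{Lem:decay}.

\begin{proof}[Proof of Lemma \ref{Lem:decay}]
Let $W:=\{K+1,\dots,K+\ell\}$, a block of $\ell$ sites containing no entry of $z$, and let
$\rho_W:=\ell^{-1}\sum_{x\in W}\sigma_x$. Choose $X=(X_1,\dots,X_k)$ uniformly from $W^k$. For
each fixed $\eta$, the spins $\eta(X_1),\dots,\eta(X_k)$ are independent with mean
$\rho_W(\eta)$, and therefore
\[
\E\,F_X(\eta)=R(\rho_W(\eta)).
\]
Since $R'\le-\kappa$, the function $-R(\rho_W)-\kappa\rho_W$ is increasing on $\Omega_N$. Hence
$D_tR(\rho_W)\le-\kappa D_t\rho_W=-\kappa m(t)$, that is,
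\begin{equation}\label{Eq:average}
\E\,u_t(X)\le-\kappa .
\end{equation}

If the entries of $X$ are distinct, then $X$ is obtained from $z$ by applying the $k$ disjoint
transpositions of $z_i$ and $X_i$, where $1\le X_i-z_i\le\ell+2K\le N-1$. In this case
Lemma~\ref{Lem:transposition} gives $|u_t(z)-u_t(X)|\le Ck(\ell+2K)/N$. Two entries of $X$
coincide with probability at most $k^2/\ell$, and then we use $|u_t(z)-u_t(X)|\le2M$. By
\eqref{Eq:u} and \eqref{Eq:average},
\[
\frac{m'(t)}{m(t)}=u_t(z)
\le-\kappa+\frac{Ck(\ell+2K)}N+\frac{2Mk^2}\ell
\le-\kappa+\frac{C'}{\sqrt N}.
\]
Integrating from $m(0)=2$ completes the proof.
\end{proof}

\section{Transposition lemma: Proof of Lemma \ref{Lem:transposition}}
\label{Sec:transposition}

We identify each bond $e=\{x,x+1\}$ of the cycle with the transposition of its endpoints. The
\emph{stirring chain} on $(\Z_N)^k$ jumps from $y$ to $ey$ at rate $N^2/2$ for each bond $e$. We
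express $u_t$ in terms of this chain, and then couple two copies of it.

\begin{proof}[Proof of Lemma \ref{Lem:transposition}]
For $e=\{x,x+1\}$ we have $F_y(\eta^{x,x+1})=F_{ey}(\eta)$, and so
$L_EF_y=\frac12\sum_e(F_{ey}-F_y)$. Differentiating $u_t(y)=D_tF_y/m(t)$ and using
\eqref{Eq:u}, we find
\begin{equation}\label{Eq:heat}
\partial_tu_t(y)=\frac{N^2}2\sum_e\bigl(u_t(ey)-u_t(y)\bigr)+q_t(y),
\end{equation}
where
\[
q_t(y):=\frac{D_tL_GF_y}{m(t)}-u_t(y)u_t(z).
\]
Only flips at $y_1,\dots,y_k$ contribute to $L_GF_y$. This function therefore depends on at most
$k^2$ spins and is bounded by $2k\|\bar c\|_\infty\|F\|_\infty$. By Lemma~\ref{Lem:local} and
\eqref{Eq:u},
\[
|q_t(y)|\le Q:=2k^3\|\bar c\|_\infty\|F\|_\infty+M^2
\quad\text{for all $t$ and $y$}.
\]
Moreover $u_0$ is a constant function, because $F_y(\1)$ and $F_y(-\1)$ do not depend on $y$. If
$\{Y_s\}_{s\ge0}$ is the stirring chain started from $y$, Duhamel's formula for \eqref{Eq:heat}
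thus reads
\[
u_t(y)=u_0+\int_0^t\E\,q_{t-s}(Y_s)\,ds .
\]
Suppose that a stirring chain $\{Y'_s\}_{s\ge0}$ started from $\theta y$ is coupled with
$\{Y_s\}_{s\ge0}$ so that $Y'_s=Y_s$ from a random time $\tau$ on. Subtracting the two formulas,
we obtain
\begin{equation}\label{Eq:tau}
|u_t(y)-u_t(\theta y)|\le2Q\int_0^t\Prob(\tau>s)\,ds\le2Q\,\E\tau .
\end{equation}

We construct the coupling so that $Y'_s=\theta_sY_s$, where $\theta_s$ is a transposition or the
identity and $\theta_0=\theta$. From the state $(Y,Y',\theta_s)$, each of the following moves
occurs at rate $N^2/2$.
\begin{itemize}
\item[(1)] For each bond $e\ne\theta_s$, both tuples are moved by $e$. The new state is
$(eY,eY',e\theta_se)$.
\item[(2)] If $\theta_s$ is itself a bond $e$, there are two further moves: $Y$ alone is moved
by $e$, or $Y'$ alone is moved by $e$. Either makes the tuples equal, and we replace $\theta_s$
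by $\id$.
\end{itemize}
In every state each tuple is moved by each bond at rate $N^2/2$, so both are stirring chains.
Let $\tau$ be the time of the first move of type (2). From then on $\theta_s=\id$ and
$Y'_s=Y_s$.

Before $\tau$, the permutation $\theta_s$ transposes two sites $a_s$ and $b_s$, which start from
$a$ and $a+r$ and are carried along by the moves of type (1). Let $r_s\in\{1,\dots,N-1\}$ be the
residue of $b_s-a_s$. The bonds $\{a_s-1,a_s\}$ and $\{b_s,b_s+1\}$ increase $r_s$ by one, the
bonds $\{a_s,a_s+1\}$ and $\{b_s-1,b_s\}$ decrease it by one, and the others leave it unchanged.
There are two exceptions. When $r_s=1$, the two decreasing moves are replaced by the two moves of
type (2), which we record as a jump to $0$. When $r_s=N-1$, the same happens to the two increasing
moves, and we record a jump to $N$. Thus $r_s$ is a simple random walk started from $r$ which
jumps at rate $N^2$ in each direction, and $\tau$ is the time at which it hits $\{0,N\}$. By the
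gambler's ruin formula it makes $r(N-r)$ jumps on average before stopping, so that
\[
\E\tau=\frac{r(N-r)}{2N^2}\le\frac r{2N}.
\]
Together with \eqref{Eq:tau}, this proves the lemma with $C=Q$.
\end{proof}

\end{document}
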